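\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Cc{\widehat{\C}}
\newcommand\KK{\mathcal{K}}
\newcommand\RR{\mathcal{R}}
\newcommand\ol{\overline}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short construction of extended Newton graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D05, 37F10, 37F20}

\begin{abstract}
Lodge, Mikulich and Schleicher showed that every postcritically finite Newton map
gives rise to an abstract extended Newton graph. We give a short proof from
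classical results alone. It includes proofs of the connectivity and
renormalization theorems that the original argument quotes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A postcritically finite polynomial is described by a finite object, its Hubbard
tree. Few families of rational maps admit a comparable description in every
degree. The maps that come from Newton's root finding method do, by the work of
Lodge, Mikulich and Schleicher \cite{LMS1,LMS2}. The first half of their
classification attaches an invariant graph to each map and checks a list of
axioms. That half is the subject of this paper.

\begin{definition}[Newton map]
The \emph{Newton map} of a complex polynomial $p$ is $N_p(z)=z-p(z)/p'(z)$. We
consider only Newton maps of degree $d\ge3$.
\end{definition}

The invariant graph has three parts. The \emph{Newton graph} is obtained by
pulling back the fixed internal rays that join the roots to $\infty$. It contains
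the critical orbits that end at fixed points. The other critical orbits lie on
\emph{Hubbard trees} of renormalizations, or on preimages of such trees. Finally,
\emph{Newton rays} tie the trees to the Newton graph. The union is an
\emph{extended Newton graph} (Definition~\ref{def:ENG}); it depends on a choice
of rays. We prove the main theorem of \cite{LMS1}, which is Theorem~1.2 there,
together with the existence statement behind it.

\begin{theorem}[Graphs of Newton maps satisfy the axioms]\label{thm:main}
Let $N_p$ be a postcritically finite Newton map. Then $N_p$ has an extended Newton
graph, and $(\Sigma,N_p)$ is an abstract extended Newton graph for every extended
Newton graph $\Sigma$ of $N_p$.
\end{theorem}

The axioms are given in Definition~\ref{def:AENG}. A few clauses of their printed
version cannot hold literally, and Remark~\ref{rem:conventions} records how we
read them.

The original proof rests on three long arguments, which we replace as follows.
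\begin{itemize}
\item \emph{The Newton graph reaches every pole and is not disconnected by
$\infty$.} This is quoted in \cite{LMS1} from \cite{DMRS,DLSS}. Here it follows
from one application of Rouch\'e's theorem and a congruence.
\item \emph{Small Julia sets exist and are separated by the Newton graph.} This is
quoted from \cite{DLSS}, where a puzzle for an iterate is built from separating
circles. We use the faces of the Newton graph itself and the maximum principle.
\item \emph{Periodic Newton rays of the correct period exist.} This is the main
work of \cite{LMS1}. There one fixes a landing point, counts bubbles in a
linearizing neighborhood, and then lowers the period by taking right envelopes.
We start the ray from the Newton graph, at a fixed or periodic point of a self-map
of a finite set, and let it find its own landing point. Neither bubble counts nor
envelopes are needed.
\end{itemize}

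\subsection{Structure of this paper}
Section~\ref{sec:known} lists the classical results we use and discusses earlier
work. Sections~\ref{sec:graph}, \ref{sec:trees} and~\ref{sec:rays} carry out the
three steps above. A reader who grants the results that \cite{LMS1} quotes needs
the first two of these sections only for notation. Section~\ref{sec:ENG} assembles
the graph and gives an example. Section~\ref{sec:axioms} states the axioms and
proves Theorem~\ref{thm:main}.

\section{Known results and earlier work}\label{sec:known}

Throughout, $f=N_p$ is a postcritically finite Newton map of degree $d\ge3$. Its
fixed points are $\infty$, which is repelling, and the $d$ roots of $p$, which are
attracting. Let $B$ be the union of the basins of the roots.

\begin{proposition}[B\"ottcher coordinates {\cite[\S\S9, 14, 19]{Mi}}]
Every cycle of $f$ is repelling or superattracting. The Fatou components $U$ have
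Riemann maps $\phi_U\colon\D\to U$, continuous on $\ol\D$, such that
$f(\phi_U(z))=\phi_{f(U)}(z^{\deg f|_U})$.
\end{proposition}

The images of the closed radii under $\phi_U$ are the \emph{internal rays} of $U$.

\begin{proposition}[Shrinking]\label{prop:shrink}
If a compact path avoids the superattracting cycles, then there are $C>0$ and
$\lambda<1$ such that all its lifts under $f^n$ have spherical diameter at most
$C\lambda^n$.
\end{proposition}

This is the usual consequence of expansion in the orbifold metric
\cite[Theorem~19.6]{Mi}: cover the path by finitely many small metric disks and
pull these back.

A \emph{polynomial-like map} is a proper holomorphic map $g\colon U'\to U$ of
degree at least $2$ between disks with $\ol{U'}\subset U$. Its \emph{filled Julia
set} consists of the points that never leave $U'$.

\begin{theorem}[Straightening \cite{DH85}]\label{thm:straight}
Near its filled Julia set, a polynomial-like map is quasiconformally conjugate to
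a polynomial of the same degree. The conjugacy can be taken conformal on the
interior of that set.
\end{theorem}

An arc in a filled Julia set is \emph{allowable} if it meets the closure of each
Fatou component within a union of two internal rays.

\begin{theorem}[Hubbard trees \cite{DH84,Po}, {\cite[\S18]{Mi}}]\label{thm:hub}
Let $P$ be a postcritically finite polynomial of degree at least $2$. Let $M$ be a
finite forward invariant subset of its filled Julia set that contains the critical
points. The allowable arcs between points of $M$ form a finite tree, whose
vertices are the points of $M$ and the branch points. The map $P$ sends this tree
into itself, injectively on each edge, and makes it an abstract Hubbard tree in
the sense of \cite{Po}. The external rays landing at a repelling fixed point of
$P$ form a nonempty finite set, which $P$ permutes.
\end{theorem}

We also use some plane topology. The preimage of a continuum under $f$ has
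finitely many components, each of which maps onto it. For a proper holomorphic map
between disks, the degree exceeds the number of critical points by one, and the
preimage of a finite tree containing all critical values is a tree. A \emph{face}
of a finite connected graph in $\Cc$ is a complementary component. A \emph{corner}
is the germ of a sector between consecutive edges at a vertex. A Riemann map of a
face extends continuously to $\ol\D$. Its boundary values form the \emph{circuit}
of the face, which visits each corner of the face once.

Graph models of cubic Newton maps go back to Head and Tan Lei \cite{TL}, and their
puzzles to Roesch \cite{Ro}. In arbitrary degree, accesses to $\infty$ were
studied in \cite{HSS}, and the Newton graph was introduced by R\"uckert \cite{Ru}
and developed in \cite{DMRS}. Puzzles in arbitrary degree are due to Drach, Lodge,
Schleicher and Sowinski \cite{DLSS} and to Wang, Yin and Zeng \cite{WYZ}; see also
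\cite{Ga}. The results of Sections~\ref{sec:graph} and~\ref{sec:trees} belong to
these authors, who also treat maps that are not postcritically finite. Only the
proofs are shortened here.

Several ideas in the proofs are borrowed as well. Lemma~\ref{lem:count} is a
one-sided version of the Lefschetz count of R\"uckert and Schleicher
\cite[Theorem~4.8]{RS}, on which \cite{DMRS,WYZ} rely; compare \cite{GM}. The
paths $\beta_n$ in Proposition~\ref{prop:infinity} play the role of the
``bridges'' of \cite{Ru,DLSS}. The descending paths of Section~\ref{sec:rays} are
a variant of the trees and parent function of \cite[\S5]{LMS1}, and making an
invariant curve by concatenating lifts is classical. The assembly in
Section~\ref{sec:ENG} follows \cite[\S6]{LMS1}.

\section{Newton graphs from a preimage count}\label{sec:graph}

The immediate basin of a root of local degree $\kappa\ge2$ has $\kappa-1$ fixed
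internal rays. They end at $\infty$, the only fixed point in the Julia set.

\begin{definition}[Channel diagram and its pullbacks]
The \emph{channel diagram} $\Delta$ is the union of all fixed internal rays. Let
$\Delta_n$ be the component of $f^{-n}(\Delta)$ that contains $\Delta$. Its
vertices are the points that $f^n$ sends to fixed points, and its edges are
internal rays.
\end{definition}

Thus $\Delta_{n+1}$ is a component of $f^{-1}(\Delta_n)$ and contains $\Delta_n$
as a subgraph. Since $f$ is injective near $\infty$, the only edges of $\Delta_n$
at $\infty$ are those of $\Delta$. We call the corners at $\infty$
\emph{accesses}. Each access is fixed by $f$.

Let $D$ be the union of the disks $\phi_U(\{|z|\le1/2\})$ in the immediate basins
of the roots. Let $E_n$ be the component of $f^{-n}(\Delta\cup D)$ that contains
$\Delta$. It consists of $\Delta_n$ and a closed disk around each Fatou vertex,
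round in the B\"ottcher coordinate. Again $E_{n+1}$ is a component of
$f^{-1}(E_n)$, and $f(E_n)\subset E_n\subset E_{n+1}$.

A \emph{piece of level $n$} is a component of $\Cc\setminus E_n$. Each face of
$\Delta_n$ contains exactly one piece, obtained by cutting off its corners at
Fatou vertices. The boundary of a piece avoids all superattracting cycles, and its
closure contains no fixed point except possibly $\infty$.

\begin{lemma}[Counting preimages]\label{lem:count}
If a piece $Y$ contains exactly $k\ge0$ accesses, then every point of $Y$ has at
most $k$ preimages in $Y$.
\end{lemma}

\begin{proof}
Assume that $\Omega=Y\cap f^{-1}(Y)$ is nonempty. As $f(\partial Y)$ misses $Y$,
the map $f\colon\Omega\to Y$ is proper, say of degree $\delta$. Let
$\psi\colon\D\to Y$ be a Riemann map, extended to $\ol\D$, and put
$F=\psi^{-1}\circ f\circ\psi$ on $\psi^{-1}(\Omega)$. Since $|F|\to1$ at the
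boundary of its domain, Rouch\'e's theorem shows that
\[
F(z)=tz
\]
has $\delta$ solutions, with multiplicity, for every $t\in(0,1)$.

Let $t\to1$ along a sequence for which all solutions converge. If $\zeta$ is one
of the limits, then $\psi(\zeta)$ is a fixed point of $f$ in $\ol Y$. So
$\psi(\zeta)=\infty$, and $\zeta$ is one of the $k$ points of $\partial\D$ that
correspond to accesses.

The map $f$ preserves this access and its two sides. By reflection, $F$ extends
conformally to a neighborhood of $\zeta$. Because $\infty$ is repelling, the
iterates of the local inverse of $F$ converge uniformly to $\zeta$ near $\zeta$.
Hence $|F'(\zeta)|>1$, and $\zeta$ is a simple zero of $F(z)-z$. By Hurwitz's
theorem, only one of the $\delta$ solutions tends to $\zeta$. Thus $\delta\le k$.
\end{proof}

\begin{proposition}[Pieces at infinity shrink]\label{prop:infinity}
Let $Y_n$ be the piece of level $n$ that contains a given access. Then
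$\diam Y_n\to0$, and for large $n$ the piece $Y_n$ contains no other access.
\end{proposition}

\begin{proof}
Call a corner \emph{polar} if its vertex lies in the finite set $f^{-1}(\infty)$;
this includes the accesses. If such a point lies in $E_n$ with $n\ge1$, then $E_n$
agrees with $f^{-1}(\Delta)$ near it. So for large $n$ the polar corners of
$Y_{n+1}$ are among those of $Y_n$, and from some level on they do not change.
Neither does their cyclic order, because disjoint arcs from a point of $Y_{n+1}$
to these corners also lie in $Y_n$. We consider only such levels, and write $k$
for the number of accesses of $Y_n$.

Since $E_{n+1}$ is a component of $f^{-1}(E_n)$ and accesses are fixed, $f$ maps
the circuit of $Y_{n+1}$ onto that of $Y_n$ as a covering, say of degree $\delta$.
Points of $Y_n$ near its boundary have at least $\delta$ preimages in
$Y_{n+1}\subset Y_n$, so $\delta\le k$ by Lemma~\ref{lem:count}.

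There are $\delta k$ polar corners, and $f$ sends consecutive polar corners to
consecutive accesses. As $f$ fixes each access, the number of steps through polar
corners from one access to the next is congruent to $1$ modulo $k$. These $k$
positive numbers add up to $\delta k<k(k+1)$, so one of them equals $1$.

We have found an access $b$ whose successor among the polar corners is the next
access $b'$. Let $\beta_n$ be the part of the circuit of $Y_n$ from $b$ to $b'$
(the whole circuit if $k=1$). Then $\beta_{n+1}$ is a lift of $\beta_n$, so
$\diam\beta_n\to0$ by Proposition~\ref{prop:shrink}. Pushing $\beta_n$ slightly
into $Y_n$ gives paths in $\Cc\setminus\Delta$ from $b$ to $b'$ that stay
arbitrarily close to $\infty$. Therefore $b=b'$. This means that $k=1$ and that
$\beta_n$ traces all of $\partial Y_n$. Finally $Y_n$ omits the roots, so it lies
in any small disk about $\infty$ that contains its boundary.
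\end{proof}

\begin{corollary}[Poles and connectivity]\label{cor:poles}
For all large $n$, the graph $\Delta_n$ contains every pole and
$\ol{\Delta_n\setminus\Delta}$ is connected.
\end{corollary}

\begin{proof}
Suppose that a pole $x$ lies in no $\Delta_n$, and hence in no $E_n$. For large
$n$, Proposition~\ref{prop:infinity} shows that the piece $Y\ni x$ of level $n$
has no access. The component $C\ni x$ of $f^{-1}(E_n)$ is disjoint from
$E_{n+1}\supset E_n$, so $C\subset Y$. The open set $f(Y)$ then contains
$f(C)=E_n\supset\partial Y$, and so it meets $Y$. This contradicts
Lemma~\ref{lem:count} with $k=0$.

For large $n$, the circuit of the face of $\Delta_n$ at any access passes through
$\infty$ only once. It therefore joins the roots on the two sides of that access
within $\ol{\Delta_n\setminus\Delta}$. Going around $\infty$, we connect all
roots. Every vertex outside $\Delta$ is connected to them too, since a path in
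$\Delta_n$ from that vertex first meets $\Delta$ at a root.
\end{proof}

Every component of $f^{-1}(\Delta_{n-1})$ or of $f^{-1}(E_{n-1})$ meets
$f^{-1}(\infty)$. So as soon as $\Delta_n$ contains all poles,
\begin{equation}\label{eq:full}
\Delta_n=f^{-1}(\Delta_{n-1})\qquad\text{and}\qquad E_n=f^{-1}(E_{n-1}).
\end{equation}

\begin{corollary}[No empty bigons]\label{cor:bigon}
If two edges of $\Delta$ start at the same root, then there is another root on
each side of their union.
\end{corollary}

\begin{proof}
Otherwise some face of $\Delta$ is bounded by two consecutive fixed rays of one
root, of local degree $\kappa$. We may take their angles to be $0$ and
$1/(\kappa-1)$. The piece in this face has one access. But a point of the piece
with internal angle $\theta\in(0,1/(\kappa-1))$ has two preimages in the piece, at
angles $\theta/\kappa$ and $(\theta+1)/\kappa$. This contradicts
Lemma~\ref{lem:count}.
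\end{proof}

\section{Hubbard trees from nested faces}\label{sec:trees}

\subsection{Fibers}
Call a point \emph{free} if it is not in $B$ and its orbit avoids $\infty$. The
set of free points is completely invariant. By \eqref{eq:full}, a point is free
exactly when it lies in no $E_n$, and each point of $B$ is interior to some $E_n$.
A critical point that is not free eventually maps to a fixed point, so it is a
vertex of some $\Delta_n$.

For free $z$, let $W_n(z)$ be the face of $\Delta_n$ and $Y_n(z)$ the piece of
level $n$ that contain $z$. Whenever \eqref{eq:full} holds, $f$ maps these disks
properly onto $W_{n-1}(f(z))$ and $Y_{n-1}(f(z))$. The \emph{fiber} of $z$ is the
continuum
\begin{equation}\label{eq:fiber}
K(z)=\bigcap_n\ol{Y_n(z)}=\Big(\bigcap_n\ol{W_n(z)}\Big)\setminus B .
\end{equation}
By compactness, $f(K(z))=K(f(z))$.

\begin{lemma}[Fibers avoid the graphs]\label{lem:fiber}
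All points of $K(z)$ are free, so $K(z)=\bigcap_nY_n(z)$. Two different fibers lie
in different faces of $\Delta_n$ for all large $n$.
\end{lemma}

\begin{proof}
If $K(z)$ had a point that is not free, then $\infty\in K(f^j(z))$ for some $j$.
Every piece around $f^j(z)\ne\infty$ would then contain an access, contrary to
Proposition~\ref{prop:infinity}. Different fibers lie in different pieces from
some level on, and each face contains only one piece.
\end{proof}

So the fibers are the components of the set of free points. Let $Q$ be the set of
free critical and postcritical points, and let $\KK$ be the finite, forward
invariant set of fibers that meet $Q$. These are the sets $K(q)$ of \cite{LMS1}.
We write $W_n(K)$ and $Y_n(K)$ for the face and the piece around a fiber $K$.

\begin{definition}[The Newton graph]\label{def:level}
Let $N\ge1$ be the least integer such that
\begin{itemize}
\item $\Delta_N$ contains all poles, and $\ol{\Delta_N\setminus\Delta}$ is
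connected;
\item each critical point $c$ that is not free lies in $\Delta_N$ and satisfies
$f^{N-1}(c)\in\Delta$;
\item different fibers in $\KK$ lie in different faces of $\Delta_N$.
\end{itemize}
The \emph{Newton graph} of $f$ is $\Gamma=\Delta_N$.
\end{definition}

By Corollary~\ref{cor:poles} and Lemma~\ref{lem:fiber}, all large levels meet
these conditions. For $K\in\KK$ and $n\ge N$, every critical point in $W_n(K)$
lies in $K$. So $f$ has one and the same degree on all the disks $W_n(K)$ and
$Y_n(K)$ with $n\ge N$. Comparing degrees gives
\begin{equation}\label{eq:pullback}
\begin{aligned}
W_N(K)\cap f^{-1}\big(W_{n-1}(f(K))\big)&=W_n(K),\\
W_N(K)\cap f^{-1}\big(Y_{n-1}(f(K))\big)&=Y_n(K),
\end{aligned}
\end{equation}
and hence $W_N(K)\cap f^{-1}(f(K))=K$.

\subsection{Renormalization}
If $K\in\KK$ has exact period $m$, its \emph{return map} is $g=f^m$. Its
\emph{return degree} $\delta$ is the degree of $g\colon Y_{N+m}(K)\to Y_N(K)$.
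This number is the same for all fibers of a cycle.

\begin{proposition}[Renormalization at the lowest period]\label{prop:renorm}
If $\delta=1$, then $K$ is a single repelling fixed point of $g$. If $\delta\ge2$,
then $K$ is the filled Julia set of a polynomial-like restriction of $g$ of degree
$\delta$. In both cases $m\ge2$.
\end{proposition}

\begin{proof}
Put $Y=Y_N(K)$ and $Y'=Y_{N+m}(K)$. By \eqref{eq:pullback}, the $j$-th iterate of
$g\colon Y'\to Y$ has domain $Y_{N+jm}(K)$. So $K$ is the set of points that never
leave $Y'$. By Lemma~\ref{lem:fiber}, $\ol{Y_{N+jm}(K)}\subset Y$ for large $j$;
in particular $Y'\ne Y$. If $\delta=1$, the Schwarz lemma applied to the inverse
of $g$ gives the claim.

Let $\delta\ge2$. Then $K$ is not a point, for that point would be superattracting
and its neighbors would never leave $Y'$. Being a nested intersection of disks,
$K$ does not separate the sphere. So $Y\setminus K$ and $Y'\setminus K$ are annuli
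of finite modulus. Let $u$ be the continuous function on $\ol Y$ that is $0$ on
$K$, is $1$ on $\partial Y$, and is harmonic in between. Then $u\circ g$ is the
corresponding function for $Y'$. As $Y'\subsetneq Y$, the maximum principle gives
$u<u\circ g$ on $Y'\setminus K$. Hence
\[
g\colon\{z\in Y':u(g(z))<1/2\}\longrightarrow\{z\in Y:u(z)<1/2\}
\]
is polynomial-like, with filled Julia set $K$.

In both cases $g$ has a fixed point in $K$. No fixed point of $f$ is free, so
$m\ge2$.
\end{proof}

\subsection{Extended Hubbard trees}\label{sub:trees}
For each cycle in $\KK$ fix a \emph{cycle type} $\nu\ge1$. To follow \cite{LMS1},
take the least $\nu$ that bounds the $g$-periods of the periodic points of $Q$ in
that cycle; any value works. For periodic $K\in\KK$, let $M_0(K)\subset K$ consist
of the points of $Q$, the critical points of $g$, and the points of $g$-period at
most $\nu$. A critical point of $g$ in $K$ is sent by $f$ to a point of $Q$ or to
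another critical point of $g$. Thus $f(M_0(K))\subset M_0(f(K))$.

A \emph{marking} is a family of finite sets $M_0(K)\subset M(K)\subset K$, one for
each periodic $K\in\KK$, with $f(M(K))\subset M(f(K))$. It determines a tree
$H(K)\subset K$ for every $K\in\KK$.
\begin{itemize}
\item If $K$ is periodic and $\delta=1$, then $H(K)=K$ is a \emph{degenerate}
tree.
\item If $K$ is periodic and $\delta\ge2$, then $g$ straightens to a
postcritically finite polynomial by Theorem~\ref{thm:straight}. Let $H(K)$ be the
tree spanned by $M(K)$ as in Theorem~\ref{thm:hub}.
\item If $K$ is not periodic, put $H(K)=W_N(K)\cap f^{-1}(H(f(K)))$, by induction
on the preperiod. Its vertices are the preimages of vertices. It is a tree because
$H(f(K))$ contains the critical values of $f|_{W_N(K)}$.
\end{itemize}
Every point of $Q$ is a vertex of one of these trees.

\begin{lemma}[Dynamics on the trees]\label{lem:trees}
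The map $f$ sends $H(K)$ into $H(f(K))$, takes vertices to vertices, and is
injective on edges.
\end{lemma}

\begin{proof}
Only the second case needs an argument. There $g$ is injective on each edge, and
hence so is $f$. The interior components of $K$ are Fatou components of $f$, on
which the straightening is conformal. So the two notions of internal ray agree,
and $f$ maps each edge to an allowable arc. Starting from the ends of $H(K)$,
which lie in $M(K)$, we see that $f(H(K))$ is an allowable tree. Its ends lie in
$f(M(K))$, because $f$ is locally injective outside $M(K)$. Thus
$f(H(K))\subset H(f(K))$, and branch points outside $M(K)$ go to branch points.
\end{proof}

\section{Newton rays from corners}\label{sec:rays}

\begin{definition}[Newton ray]
A \emph{Newton ray} is an arc $R$ from a vertex of $\Gamma$ to a free point, its
\emph{landing point}, whose interior contains no point of $\Gamma$ and no free
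point. We write $f_*R=R'$ if $f$ is injective on $R$ and $f(R)$ is a Newton ray
$R'$ prolonged by a possibly constant path in $\Gamma$.
\end{definition}

If $f_*^jR$ is defined, then $f^j(R)$ is the union of $f_*^jR$ and a subgraph of
$\Gamma$. Periods of rays refer to $f_*$.

Let $X=\bigcup_n\Delta_n$. We give every vertex $v\ne\infty$ of $X$ an outgoing
edge $e(v)$. Choose a spanning tree of $\Gamma$. For $v\in\Gamma$, let $e(v)$ be
the first edge of the path from $v$ to $\infty$ in this tree. A vertex
$v\in\Delta_n\setminus\Delta_{n-1}$ with $n>N$ is neither a pole nor a critical
point. By induction on $n$, let $e(v)$ be the unique edge at $v$ that $f$ maps to
$e(f(v))$. An edge path is \emph{descending} if it leaves each vertex $v$ along
$e(v)$. The definition says:
\begin{equation}\label{eq:descend}
\parbox{0.8\textwidth}{an edge path that meets $\Gamma$ at most in its last vertex
is descending if and only if its image under $f$ is descending.}
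\end{equation}

\begin{lemma}[Descending paths]\label{lem:descend}
The maximal descending path from a vertex $v\in\Delta_n$, $n\ge N$, stays in
$\Delta_n$ and ends at $\infty$. In particular descending paths are simple. Two of
them that meet continue together.
\end{lemma}

\begin{proof}
This is clear for $n=N$. Let $n>N$ and argue by induction. The path stays in
$\Delta_n$ by \eqref{eq:full}. Until it meets $\Gamma$, it is mapped to the
descending path from $f(v)\in\Delta_{n-1}$, which ends at $\infty$. Since
$f^{-1}(\infty)\subset\Gamma$, the path does meet $\Gamma$, and then it follows
the spanning tree. The last two claims hold because each vertex has only one
outgoing edge.
\end{proof}

Now fix a periodic $K\in\KK$, with period $m$, return map $g$ and return degree
$\delta$. Put $V_j=W_{N+jm}(K)$, and let $C_j$ be the cyclically ordered finite
set of corners of $V_j$. Then $g$ induces a covering $C_{j+1}\to C_j$ of degree
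$\delta$.

The \emph{descent} of a corner $c\in C_j$ is the descending path from its vertex
to the first point of $\Gamma$. It arrives through a corner $\pi(c)\in C_0$. If
the descent is constant, we let $\pi(c)$ be the corner of $V_0$ that contains $c$.

\begin{lemma}[A corner that descends to its image]\label{lem:corner}
There are $r\ge1$ and $c'\in C_r$ with $\pi(c')=g^r(c')$. If $\delta\ge2$, one can
take $r=1$.
\end{lemma}

\begin{proof}
Let $\delta\ge2$ and $s=|C_0|$. Identify $C_0=\Z/s\Z$ and $C_1=\Z/\delta s\Z$ in
cyclic order, so that $g$ is reduction modulo $s$. Join a point of $V_1$ to the
corners in $C_1$ by arcs in $V_1$ with disjoint interiors. Continue each arc along
the descent of its corner, which avoids $V_1$ by Lemma~\ref{lem:descend}. In the
closed disk that uniformizes $V_0$, these arcs run from a common point to the
circle, and two that meet again continue together. So they do not cross, and $\pi$
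lifts to a nondecreasing map $\tilde\pi\colon\Z\to\Z$ with
\[
\tilde\pi(x+\delta s)=\tilde\pi(x)+s .
\]
The integer $\tilde\pi(x)-x$ runs from $+\infty$ to $-\infty$ and drops by at most
$1$ at each step. It therefore vanishes for some $x$, which gives $c'$.

Let $\delta=1$, and let $h\colon V_0\to V_1$ be the inverse of $g$. By
\eqref{eq:descend}, $h$ carries the descent of any $c\in C_j$ to an initial part
of the descent of $h(c)$. This part ends at the corner $h(\pi(c))$, whose descent
is the remaining part. Thus $\pi h=\pi h\pi$, and so $\pi h^j=(\pi h)^j$ on $C_0$.
The self-map $\pi h$ of the finite set $C_0$ has a periodic point $c$, say of
period $r$. Take $c'=h^r(c)$.
\end{proof}

\begin{theorem}[Periodic Newton rays]\label{thm:rays}
Some repelling fixed point of $g$ in $K$ is the landing point of a periodic Newton
ray whose cycle consists of rays with pairwise disjoint interiors. If
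$\delta\ge2$, the ray can be chosen with period $m$.
\end{theorem}

\begin{proof}
Take $r$ and $c'$ from Lemma~\ref{lem:corner}, and put $G=g^r$ and
$c=G(c')=\pi(c')$. The map $G\colon V_r\to V_0$ is branched only over $K$, and by
\eqref{eq:pullback}
\begin{equation}\label{eq:nest}
V_r\cap G^{-1}(V_j)=V_{j+r}\qquad(j\ge0).
\end{equation}
Let $\gamma_0$ be the descent of $c'$. It runs from the vertex $v_1$ of $c'$ to
the vertex $v_0$ of $c$. We first find a Newton ray $R$ with $f_*^{rm}R=R$ that
lands at a repelling fixed point $\omega\in K$ of $G$.

\smallskip
\emph{Case 1: $\gamma_0$ is constant.} Then $c'\subset c$, and $v_0$ is a periodic
vertex of $\Gamma$, so it is $\infty$ or a root. If $v_0=\infty$, then $c'=c$ is
an access. By \eqref{eq:nest} it lies in every $V_j$, so $\infty\in K$ by
\eqref{eq:fiber}. This contradicts Lemma~\ref{lem:fiber}.

So $v_0$ is a root. The corners $c'\subset c$ correspond to intervals
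$I'\subset I$ of internal angles, and $G$ expands $I'$ affinely onto $I$. The
inverse contraction has a fixed point $\theta\in\ol I$. Let $R$ be the internal
ray of angle $\theta$. By \eqref{eq:nest}, the sector over the $j$-th image of $I$
under the contraction lies in $V_{jr}$. Hence $R\subset\ol{V_j}$ for all $j$. The
endpoint $\omega$ of $R$ in the Julia set is fixed by $G$, and it lies in $K$ by
\eqref{eq:fiber}. Since $\omega$ is free, neither $R$ nor its images are edges of
$\Gamma$. So they form a cycle of Newton rays.

\smallskip
\emph{Case 2: $\gamma_0$ is not constant.} Then
$\gamma_0\setminus\{v_0\}\subset V_0$. Let $\gamma_1$ be the lift of $\gamma_0$
under $G$ that arrives at $v_1$ through $c'$. It lies in $V_0$ and starts at a
point $v_2\in V_r$ with $G(v_2)=v_1$. Inductively, let $\gamma_{j+1}\subset V_r$
be the lift of $\gamma_j$ that ends at the initial point $v_{j+1}$ of $\gamma_j$.
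By \eqref{eq:nest}, $\gamma_{j+1}\subset V_{jr}$.

The faces $f^i(V_r)$ with $0\le i\le rm$ miss $\Gamma$, so every $\gamma_j$ is
descending by \eqref{eq:descend}. Therefore $\cdots\gamma_2\gamma_1\gamma_0$ is a
descending path. It is simple, and it meets $\Gamma$ only at $v_0$.

The path $\gamma_1\subset X\setminus\Gamma$ avoids the superattracting cycles. By
Proposition~\ref{prop:shrink}, the $\gamma_j$ converge to a point $\omega$. It is
fixed by $G$. As the limit of a backward orbit of $v_1$ it is not attracting, so
it is repelling, and it lies in $K$ by \eqref{eq:fiber}. Thus
$R=\{\omega\}\cup\bigcup_j\gamma_j$ is a Newton ray.

By \eqref{eq:descend}, $f$ maps a descending Newton ray edge by edge onto a
descending path. That path is simple, and it stays in $\Gamma$ once it gets there.
So $f_*$ takes descending Newton rays to descending Newton rays. Moreover
$G(R)=R\cup G(\gamma_0)$, and $G(\gamma_0)\subset\Gamma$ because
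$\gamma_0\subset\Delta_{N+rm}$. Hence $f_*^{rm}R=R$.

\smallskip
In either case $g(\omega)=\omega$, since $r=1$ or $K=\{\omega\}$. It remains to
check disjointness. Rays landing on different fibers run in different faces of
$\Gamma$. If $\delta\ge2$, then $R$ has period $m$ and the cycle has one ray for
each fiber. Distinct internal rays always have disjoint interiors.

This leaves two descending rays of the cycle that land on the same fiber when
$\delta=1$. The argument is the same for every fiber of the cycle, so let it be
$K$. The conformal map $G^{-1}\colon V_0\to V_r$ sends the interior of each ray
into itself. One common interior point would give common points arbitrarily close
to $\omega$, and the rays would be equal by Lemma~\ref{lem:descend}.
\end{proof}

\section{Extended Newton graphs from ray systems}\label{sec:ENG}

\subsection{Construction}
For $K\in\KK$ write $W=W_N(K)$ and $W^+=f(W)=W_{N-1}(f(K))$. Suppose that $\alpha$
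is an arc from a vertex of $\Delta_{N-1}$ to $f(K)$, whose interior lies in $W^+$
and has no free point. The critical values of $f|_W$ are free, so $\alpha$ has
exactly $\deg f|_W$ lifts running in $W$, and their interiors are disjoint. By
\eqref{eq:pullback} they are Newton rays landing on $K$. This applies to
$\alpha=f(R)$ whenever $R$ lands on $K$ and $f_*R$ is defined. In that case we
call the lifts, including $R$ itself, the \emph{siblings} of $R$.

\begin{definition}[Extended Newton graph]\label{def:ENG}
A \emph{ray system} is a finite set $\RR$ of Newton rays with disjoint interiors,
landing on fibers in $\KK$, such that
\begin{enumerate}[label=(R\arabic*)]
\item $f_*$ is defined on $\RR$ and maps $\RR$ into itself;
\item each cycle of fibers in $\KK$ receives exactly one cycle of rays, and these
land at repelling fixed points of the return map;
\item each $K\in\KK$ receives a ray all of whose siblings belong to $\RR$.
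\end{enumerate}
Add the landing points on periodic fibers to the sets $M_0(K)$. By (R1) this gives
a marking, and hence trees $H(K)$. The associated \emph{extended Newton graph} is
\[
\Sigma=\Gamma\cup\bigcup_{K\in\KK}H(K)\cup\bigcup_{R\in\RR}R ,
\]
where each ray counts as one edge.
\end{definition}

This allows all the choices made in \cite[\S6.1]{LMS1}. The rays need not come
from Theorem~\ref{thm:rays}, and they may land at any repelling fixed point of the
return map. Disjointness and (R1) only say that the rays are edges of an invariant
graph and that $f$ is injective on them.

Each landing point is a vertex of its tree. The trees consist of free points, so
they avoid $\Gamma$ and the interiors of the rays. Thus $\Sigma$ is a finite
connected graph, and all critical and postcritical points are among its vertices.
By (R1) and Lemma~\ref{lem:trees}, $f\colon\Sigma\to\Sigma$ is a \emph{weak graph
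map}: it takes vertices to vertices and is injective on edges.

\begin{theorem}[Existence]\label{thm:exist}
The map $f$ has a ray system, and hence an extended Newton graph.
\end{theorem}

\begin{proof}
For each cycle of fibers, take the cycle of rays from Theorem~\ref{thm:rays} and
add all siblings. The interiors remain disjoint. Indeed, if $\delta\ge2$ there is
only one periodic ray in each face, and if $\delta=1$ nothing has been added.

Treat the other $K\in\KK$ by induction on the preperiod. Take a ray already
chosen for $f(K)$, and prolong it by a simple path in $\Gamma$ up to the first
point of $\Delta_{N-1}$. This is an arc $\alpha$ as above. Add all its lifts in
$W$.
\end{proof}

\begin{lemma}[Injectivity on faces]\label{lem:inj}
The map $f$ is injective on every face of every extended Newton graph.
\end{lemma}

\begin{proof}
A face of $\Gamma$ without critical points is mapped conformally onto a face of
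$\Delta_{N-1}$. So consider $W=W_N(K)$ with $K\in\KK$, and let $k=\deg f|_W$. Take
$R$ as in (R3), and let $S$ be the union of its $k$ siblings. The set
$\widehat H=W\cap f^{-1}(H(f(K)))$ is a tree that contains $H(K)$.

The domain $Z=W^+\setminus(H(f(K))\cup f(R))$ is simply connected and contains no
critical value of $f|_W$. Hence its preimage $W\setminus(\widehat H\cup S)$ has
$k$ components, and $f$ is injective on each.

All $k$ siblings join $\partial W$ to $H(K)$, so $W\setminus(H(K)\cup S)$ also has
$k$ components. Each of these therefore contains exactly one of the former. If $f$
took a value twice on one of them, it would take all nearby values twice. This is
impossible because $Z$ is dense in $W^+$. Every face of $\Sigma$ in $W$ lies in
one of these components.
\end{proof}

\subsection{Example}\label{sub:example}
Suppose that a cycle of fibers contains just one critical point, which is simple
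and lies in $K$, and that the return map straightens to $z^2$. A cubic Newton map
of this kind is pictured in \cite[\S1]{LMS2}. In the straightened coordinate,
$M_0(K)=\{0,1\}$. The periodic ray lands at $1$, and its other sibling lands at
$-1$. So $H(K)=[-1,1]$. Together with the two rays, this tree cuts $W_N(K)$ into
two faces, and $f$ is injective on each.

It is necessary to mark $-1$. The second ray does not reach the smaller tree
$[0,1]$. Without it $W_N(K)$ would not be cut in two, although its circuit covers
that of its image twice.

\section{Abstract extended Newton graphs}\label{sec:axioms}

We recall the axioms of \cite[\S\S3, 4, 7]{LMS1}. In the definitions below, $f$
denotes any weak graph map of a finite connected graph in the sphere.

The \emph{local extension} of $f$ at a vertex $v$ maps each corner at $v$
homeomorphically, preserving orientation, onto the sector between the images of
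its two sides. This is a full turn if the two images agree. The local degree of
this extension is written $\deg_vf$, and $v$ is \emph{critical} if $\deg_vf>1$. We
call $f$ \emph{extendable over a face} if, for each vertex $y$, the local
extension is injective on the union of the corners of that face at vertices in
$f^{-1}(y)$.

An \emph{abstract channel diagram} of degree $d\ge3$ is a connected graph with
vertices $v_\infty,v_1,\dots,v_d$ and at most $2d-2$ edges. Each edge joins
$v_\infty$ to another vertex, and two edges with the same ends have a vertex on
each side of their union.

\begin{definition}[Abstract Newton graph]
A graph $\Gamma$ whose edges are mapped onto edges by $f$, respecting cyclic
orders, is an \emph{abstract Newton graph of level $N$} if:
\begin{enumerate}[label=(N\arabic*)]
\item $\Gamma$ properly contains an abstract channel diagram $\Delta$, of degree
$d$, whose vertices and edges are fixed by $f$;
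\item $\ol{\Gamma\setminus\Delta}$ is connected and contains $v_1,\dots,v_d$ but
not $v_\infty$, and $v_i$ lies on exactly $\deg_{v_i}f-1\ge1$ edges of $\Delta$
for $1\le i\le d$;
\item $\sum_v(\deg_vf-1)\le2d-2$;
\item $f^N(\Gamma)\subset\Delta$, and $f^{N-1}$ maps all critical vertices into
$\Delta$;
\item the valence of each vertex $v$ is $\deg_vf$ times that of $f(v)$ in
$f(\Gamma)$.
\end{enumerate}
\end{definition}

An \emph{abstract extended Hubbard tree} of cycle type $\nu$ is an abstract
Hubbard tree, of some degree $\delta$, in which the $k$-th iterate fixes
$\delta^k$ vertices for $1\le k\le\nu$. A single fixed vertex is allowed as a
degenerate case.

Consider arcs that meet $\Gamma$ exactly in one endpoint. Such an arc $R$ is a
\emph{periodic abstract Newton ray} if some $f^j(R)$ with $j\ge1$ is the union of
$R$ and a subgraph of $\Gamma$. The least such $j$ is its period. The arc is a
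\emph{preperiodic abstract Newton ray} if it is not periodic, but some $f^j(R)$ is
the union of a periodic one and a subgraph of $\Gamma$.

\begin{definition}[Abstract extended Newton graph]\label{def:AENG}
A finite connected graph $\Sigma$ with a weak graph map $f\colon\Sigma\to\Sigma$
is an \emph{abstract extended Newton graph} if the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $\Sigma$ contains an abstract Newton graph $\Gamma$ of some level $N$. The
level is minimal: for no $n<N$ is the component of $\Gamma\cap f^{-n}(\Delta)$
containing $\Delta$ an abstract Newton graph of level $n$ that satisfies (4) and
contains all critical vertices of $\Gamma$ and all preimages of $v_\infty$.
\item $\Sigma\setminus\Gamma$ contains finitely many abstract extended Hubbard
trees $H_i$, each minimal for its marked points. The least $m_i\ge1$ with
$f^{m_i}(H_i)\subset H_i$ exists and is at least $2$.
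\item $\Sigma$ contains finitely many further trees $H_i'$, possibly degenerate.
Each contains a critical or postcritical vertex and is mapped onto some $H_j$ by
an iterate of $f$.
\item Different trees lie in different faces of $\Gamma$.
\item The periodic abstract Newton rays that are edges of $\Sigma$ ending on $H_i$
form one cycle under $f^{m_i}$. They land at a repelling fixed point of $f^{m_i}$
and have period $m_ir_i$. If $H_i$ is nondegenerate, $r_i$ is the period of the
external rays at the corresponding point for the polynomial that realizes $H_i$.
\item Each $H_i'$ has a vertex joined to $\Gamma$ by a preperiodic abstract Newton
ray in $\Sigma$.
\item $f$ is extendable over every face of $\Sigma$.
\item $\sum_v(\deg_vf-1)=2d-2$, the sum being over the vertices of $\Sigma$.
\item Every edge lies in $\Gamma$, lies in one of the trees, or is a periodic or
preperiodic abstract Newton ray ending on a tree.
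\end{enumerate}
\end{definition}

\begin{remark}[Comparison with the printed axioms]\label{rem:conventions}
The numbering is that of \cite[Definition~7.3]{LMS1}. Our wording departs from
\cite{LMS1} in the following places, where the literal text does not fit Newton
maps.
\begin{enumerate}[label=(\alph*)]
\item Edges of $\Delta$ are fixed as sets rather than pointwise. In (N5), edges at
$f(v)$ are counted in $f(\Gamma)$; otherwise (N5) fails at every root.
\item The level is minimized once, subject to all requirements together, rather
than separately for each. Apart from minimality itself, our proof works at any
level that meets the conditions of Definition~\ref{def:level}.
\item In \cite{LMS1} extendability is also listed as an axiom for $\Gamma$. It
cannot hold over a face of $\Gamma$ that contains a critical point. It does hold
over all other faces, since $N_p$ is injective on them.
\item The marked points of a tree include all its postcritical points and the
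landing points of the siblings. The latter is implicit in the verification of (7)
in \cite{LMS1}, and Section~\ref{sub:example} shows that it is needed. The same
example explains the inclusion in (2), printed as an equality, and the preperiodic
rays on periodic trees in (9).
\item A ray of period $m_ir_i$ has $r_i$ images at its landing point, so
uniqueness in (5) refers to the cycle. A degenerate tree has no distinguished
external rays, so $r_i$ is not prescribed in that case.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Theorem~\ref{thm:exist}. Let $\Sigma$ be any extended Newton graph of
$f=N_p$. We saw in Section~\ref{sec:ENG} that $\Sigma$ is finite and connected and
that $f|_\Sigma$ is a weak graph map.

(1) By \eqref{eq:full}, $\Gamma$ is the full preimage of
$f(\Gamma)=\Delta_{N-1}$. So $f$ maps edges and corners of $\Gamma$ onto those of
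$\Delta_{N-1}$, and $\deg_vf$ is the local degree of the rational map. This gives
(N3) and (N5). A root of local degree $\kappa$ lies on $\kappa-1$ edges of
$\Delta$, so $\Delta$ has at most $2d-2$ edges. By Corollary~\ref{cor:bigon} it is
an abstract channel diagram. The graph $\Gamma$ has further edges at every root
and none at $\infty$. The rest of (N1), (N2) and (N4), and minimality, follow from
Definition~\ref{def:level}.

(2), (3), (4) The trees on periodic fibers are abstract Hubbard trees, or points,
of period at least $2$, by Proposition~\ref{prop:renorm} and
Theorem~\ref{thm:hub}. They are extended, because the $k$-th iterate of a
postcritically finite polynomial of degree $\delta$ has $\delta^k$ distinct fixed
points, and these are marked for $k\le\nu$. For any other $K\in\KK$, the tree
$H(K)$ meets $Q$ and is mapped onto $H(f(K))$. The trees avoid $\Gamma$ by
Lemma~\ref{lem:fiber} and are separated by Definition~\ref{def:level}.

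(5) By (R2), only the period needs to be checked. Let $\omega$ be the landing
point on a nondegenerate tree $H$. Near $\omega$, the return map $g$ is an
orientation preserving homeomorphism. It permutes the germs at $\omega$ of the
edges of $H$ and of the periodic rays. These finitely many germs are disjoint
apart from $\omega$, and $g$ preserves their cyclic order. So they all have the
same period. For the same reason, the external rays of the straightened polynomial
at this point have the period of the edge germs. Rays in $\RR$ with the same germ
are equal, so the periods agree as required.

(6), (9) The set $\RR$ is finite and invariant under $f_*$, so each of its members
is a periodic or preperiodic abstract Newton ray. By (R3) every tree receives one.
A ray that lands on a nonperiodic fiber is not periodic.

(7), (8) By Lemma~\ref{lem:inj}, $f$ maps every corner of $\Sigma$ injectively,
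and therefore onto the same sector as the local extension does. So $\deg_vf$ is
the local degree of the rational map at each vertex. All critical points are
vertices, and (8) is the Riemann--Hurwitz formula. By the same lemma, different
corners of one face have disjoint images, which is (7).
\end{proof}

\section{Conclusion}

The proof uses little about Newton maps beyond the position and type of their
fixed points. These bound the degree in Lemma~\ref{lem:count}, which makes the
pieces at $\infty$ shrink. Connectivity, separation and renormalization follow
from that. The rays come from the finite statement in Lemma~\ref{lem:corner},
since the axioms require only one cycle of rays for each cycle of trees. The
auxiliary result of \cite[\S5]{LMS1} that \emph{every} repelling point of period
greater than one receives a Newton ray is neither used nor reproved here. For the
converse of Theorem~\ref{thm:main} and the resulting classification, see
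\cite{LMS2}.

\end{document}
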